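\documentclass[11pt,fleqn]{article}

\usepackage{amssymb,latexsym,amsmath}
\usepackage{fullpage}

\newcommand{\halmos}{\hfill $\Box$\par\medskip}
\newcommand{\pr}[1]{{\mathbb P}\{#1\}}
\newcommand{\expect}[1]{{\mathbb E}\{#1\}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\Proof}{\noindent{\bf Proof}\\}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{An exact analysis of the $GI/GI/1$ SRPT queue\\ and of the tail of its queue length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine the steady-state distribution of the $GI/GI/1$ queue under the shortest remaining
processing time discipline (SRPT), for arbitrary inter-arrival and service times with finite means.
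The remaining service times of all customers present are obtained from a finite Poisson process by a
one-dimensional recursion. This is the SRPT counterpart of the Pollaczek--Spitzer identity, and it
extends the Schrage--Miller formula for the optimal mean sojourn time to renewal arrivals. We use it
to solve the large-deviations problem for the queue length $Q$. The tail of $Q$ is always
exponential, even if the service times are heavy-tailed, and we identify its decay rate $\gamma$.
Under a regularity condition we prove that $\pr{Q>n}\sim Cn^{\kappa-1}\e^{-\gamma n}$, with an
explicit exponent $\kappa$ that depends on the input. For the $M/M/1$ queue with load $1/2$, the tail
is asymptotic to $Cn^{\sqrt3-1}\e^{-2n}$.\\[2mm]
{\it Keywords \& Phrases:} exact asymptotics, large deviations, queue length, shortest remaining
processing time, Spitzer's identity.\\
{\it Short title:} An exact analysis of SRPT
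\end{abstract}

\section{Introduction}

At every moment and on every sample path, the shortest remaining processing time discipline (SRPT)
minimizes the number of customers in a single-server queue; see Schrage \cite{Schrage} and Smith
\cite{Smith}. It therefore achieves both the smallest mean sojourn time and the smallest probability
that the queue exceeds a given length. The optimality theorem holds for any input, but it does not say
what these optimal values are.

To our knowledge, exact answers have been confined to Markovian arrivals. For the $M/G/1$ queue,
Schrage \& Miller \cite{SM66} found the sojourn time and Schassberger \cite{Sch90} described the
steady state. Pechinkin \cite{Pech} treated Markovian arrival processes. For general renewal input,
attention has gone to scaling limits: see Down {\em et al.}~\cite{DGP} for fluid limits, and Gromoll
{\em et al.}~\cite{GKP}, Banerjee {\em et al.}~\cite{BBP} and Ji \& Puha \cite{JP} for heavy traffic.
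The obstacle is that the state contains the remaining service time of every customer. In contrast, the
FIFO waiting time in the $GI/GI/1$ queue has been known since the work of Pollaczek and of Spitzer
\cite{Spitzer} in the 1950s.

A second line of research concerns tail probabilities. N\'u\~nez-Queija \cite{Nunez} studied the
SRPT sojourn time for heavy-tailed service times. Nuyens \& Zwart \cite{NZ}, whose paper is our
starting point, found its decay rate in the light-tailed $GI/GI/1$ queue; see also Nuyens {\em et
al.}~\cite{NWZ}. The first problem left open in \cite{NZ} is the large-deviations behavior of the
queue length, which is the quantity that SRPT optimizes. We know of no solution in the literature,
even for the $M/M/1$ queue.

The present paper determines both the steady state and these large deviations. We show that the past
of the queue can be cut into blocks of consecutive customers with two properties. First, the present
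state does not change if each block arrives as a single batch. Second, the blocks form a Poisson
process with an explicit, finite intensity. Successive batches interact through only one number, the
smallest remaining service time. This gives the joint distribution of all remaining service times
(Theorem \ref{main}) and the mean sojourn time (Theorem \ref{mean}). Like Spitzer's identity, the
answer is expressed in convolution powers of the input distributions. It needs no transforms, densities
or moments beyond the first.

We then turn to the number $Q$ of customers found by an arrival. Let $\gamma_y$ be the decay rate of
the workload when each service time $B$ is replaced by $\min\{B,y\}$. We prove that in every stable
$GI/GI/1$ SRPT queue in which delays occur,
\[
\log\pr{Q>n}\sim-\gamma n,\qquad \gamma=\min_{y>0}\,y\gamma_y\in(0,\infty)
\]
(Theorem \ref{decay}). Thus the distinction between light and heavy tails, which governs the sojourn
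time, disappears for the queue length. If the minimum is attained at a single point $y^*$, we obtain
precise asymptotics in two cases. When $y^*$ is an isolated atom of $B$, the tail is asymptotically
geometric, apart from lattice effects (Theorem \ref{atom}). When $B$ has a smooth density near $y^*$
and the minimum is non-degenerate, there is an additional factor $n^{\kappa-1}$, where $\kappa>1$ is
determined by the hazard rate of $B$ and the curvature of $y\gamma_y$ at $y^*$ (Theorem \ref{smooth}).

The construction of the blocks is modeled on the combinatorial proof of Spitzer's identity
\cite{Spitzer}, its generalization by Brunk \cite{Brunk}, and the Poisson description of the concave
majorant of a random walk by Abramson \& Pitman \cite{AP}; Steele \cite{Steele} gives an account of the
method. Splitting a family of processes at their ordered maximizers was used for fluid networks by
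D\c{e}bicki {\em et al.}~\cite{DDR}. What we add is that a decomposition of this kind is compatible
with SRPT, although the priority of a customer changes during service.

Section \ref{s2} contains the notation and two lemmas. Section \ref{s3} constructs the batch queue, and
Section \ref{s4} derives the steady state from it. The tail of the queue length is the subject of
Section \ref{s5}. In Section \ref{s6} we compare SRPT with priority by original service time, recover
the Schrage--Miller formula, and work out the $M/M/1$ queue. Section \ref{s7} concludes.

\section{Preliminaries: remaining work and truncated workloads}\label{s2}

The server has unit speed. Inter-arrival and service times form independent i.i.d.\ sequences, with
generic elements $A>0$ and $B>0$. Our standing assumptions are
\[
\expect B<\expect A<\infty,\qquad \pr{B>A}>0.
\]
If the second one fails, every arrival finds the system empty. We write $\rho=\expect B/\expect A$ and
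$\Phi_X(s)=\expect{\e^{sX}}$. Let $F$ be the distribution function of $B$, let $\bar F=1-F$, and put
$b(u)=\inf\{x:F(x)\ge u\}$ for $0<u<1$. Indicators are denoted by $I(\cdot)$.

We observe the queue just before an arrival at time $0$, and number the earlier customers backwards in
time. Customer $i\ge1$ arrives at time $-(A_1+\cdots+A_i)$ and has service time $B_i=b(U_i)$. The {\em
ranks} $U_i$ are i.i.d.\ uniform on $(0,1)$ and independent of the $A_i$. They order the customers by
service time without ties. For $v\in[0,1]$, define
\[
S_n(v)=\sum_{i=1}^n\big(B_iI(U_i\le v)-A_i\big),\qquad K_n(v)=\sum_{i=1}^nI(U_i>v).
\]
The steady-state workload at arrivals is $W=\max_{n\ge0}S_n(1)$. Since $S_n(1)\to-\infty$, we have
$\pi_0=\pr{W=0}>0$.

A {\em state} is a finite multiset of positive numbers, the remaining service times. We write $|z|$ for
the number of elements of a state $z$, and $\uplus$ for union with multiplicities. Let $T_tz$ be the
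result of serving $z$ under SRPT for $t$ time units without arrivals. It does not depend on how ties are
broken. Feed customers $n,\ldots,1$ to an empty system, and let $Z$ be the state at time $0$. If $n$ is
at least the first maximizer $\tau$ of $S_\cdot(1)$, then customer $\tau$ finds the system empty. Hence
$Z$ is the same for all $n\ge\tau$. This is the steady state at arrival epochs, and $Q=|Z|$.

A {\em group} $C$ is a finite, non-empty sequence of distinct customers, and $a(C)=\sum_{i\in C}A_i$ is
its duration. To {\em serve $C$ as a batch} from state $z$ means to replace $z$ by
$T_{a(C)}(z\uplus\{B_i:i\in C\})$. The original queue is obtained by serving groups of one customer.
For $l\ge0$, let $d_l(z)$ be the sum of the elements of $z$ that are left when the $l$ largest are
removed. The numbers $d_l(z)$ determine $z$. Our first lemma is a form of the classical optimality
property \cite{Schrage,Smith}.

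\begin{Lemma}\label{deletion}
Serve disjoint groups $C_m,\ldots,C_1$ as batches, in this order, starting from the empty state. The
final state $z$ satisfies
\[
d_l(z)=\min_{|E|\le l}\ \max_{0\le j\le m}\ \sum_{i\in C_1\cup\cdots\cup C_j}\big(B_iI(i\notin E)-A_i\big),
\]
where $E$ ranges over sets of customers.
\end{Lemma}
\Proof
Serving the smallest element preserves the order of the elements, so $d_l(T_tz')=(d_l(z')-t)^+$ for any
state $z'$. Also, $d_l(z')$ is the smallest sum that can be left by removing at most $l$ elements.
Therefore, after a group $C$ is served as a batch from $z'$, the value of $d_l$ is
\[
\min_{E\subseteq C,\,|E|\le l}\Big(d_{l-|E|}(z')+\sum_{i\in C}\big(B_iI(i\notin E)-A_i\big)\Big)^+ .
\]
The map $w\mapsto(w+x)^+$ is non-decreasing, so it commutes with minima. The lemma follows by induction
on $m$, as in the solution of Lindley's recursion.\halmos

Next, let $W_y=\max_{n\ge0}\sum_{i=1}^n(B_i\wedge y-A_i)$ be the workload when service times are capped
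at $y>0$. Define
\begin{equation}\label{gdef}
\gamma_y=\sup\{s:\Phi_A(-s)\Phi_{B\wedge y}(s)\le1\}\in(0,\infty],\qquad g(y)=y\gamma_y,\qquad
\gamma=\inf_{y>0}g(y),
\end{equation}
and put $M(\theta,y)=\expect{\e^{\theta(B\wedge y-A)/y}}$.

\begin{Lemma}\label{glemma}
The function $g$ is lower semicontinuous, and tends to $\infty$ as $y\downarrow0$ and as $y\to\infty$.
Its infimum $\gamma$ is attained and lies in $(0,\infty)$. If ${\cal Y}$ is closed in $(0,\infty)$ and
$0<\theta<\inf_{\cal Y}g$, then there is a $c>0$ such that
\begin{equation}\label{Mbound}
1-M(\theta,y)\ge\frac c{1+y},\qquad y\in{\cal Y}.
\end{equation}
\end{Lemma}
\Proof
As a function of $\theta\ge0$, $M(\theta,y)$ is finite and strictly convex, with value $1$ and negative
derivative at $0$. So for $\theta>0$ we have $g(y)>\theta$ if and only if $M(\theta,y)<1$. Fix
$\theta>0$. By bounded convergence, $M(\theta,y)$ is continuous in $y$ and tends to $0$ as
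$y\downarrow0$. Moreover, $y|\e^{\theta(B\wedge y-A)/y}-1|\le\theta\e^\theta(A+B)$, and dominated
convergence gives
\[
\lim_{y\to\infty}y\,(1-M(\theta,y))=\theta\,(\expect A-\expect B)>0 .
\]
This proves the first sentence of the lemma, and by compactness it also proves (\ref{Mbound}). It
follows that $\gamma$ is attained, and hence positive. Finally, $\pr{B\wedge y>A}>0$ for large $y$, and
then $g(y)<\infty$.\halmos

\section{An auxiliary batch queue}\label{s3}

For a group $C$ and $v\in[0,1]$, put
\[
X_C(v)=\sum_{i\in C}\big(B_iI(U_i\le v)-A_i\big).
\]
This is a non-decreasing, right-continuous step function with $X_C(0)<0$. We call $C$ {\em overloaded} if
$X_C(1)>0$. In that case $u(C)=\min\{v:X_C(v)>0\}$ is the rank of a customer in $C$, the {\em critical}
customer. If the customers of $C$ are served in order of increasing rank during a time $a(C)$, then the
critical customer is the first who is not completed. We write
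\[
y(C)=b(u(C)),\qquad s(C)=-X_C(u(C)-),\qquad k(C)=\#\{i\in C:U_i\ge u(C)\}.
\]
Thus $y(C)$ is the service time of the critical customer, $s(C)\in[0,y(C))$ is the amount of service that
this customer receives, and $k(C)$ is the number of customers who are not completed. Let $\Xi(C)$ be the
multiset of the $k(C)-1$ service times with rank above $u(C)$. None of these quantities depends on the
order of the customers in $C$.

An overloaded group $C$ is a {\em block} if
\begin{equation}\label{block}
\begin{array}{ll}
X_{C'}(u(C)-)\le0&\mbox{for every non-empty initial segment $C'$ of $C$},\\[1mm]
X_{C'}(u(C))>0&\mbox{for every non-empty final segment $C'$ of $C$}.
\end{array}
\end{equation}
By monotonicity, the first inequality then holds at every $v<u(C)$, and the second at every $v\ge u(C)$.
Consequently, blocks have the following {\em endpoint property}: for each $v\in[0,1]$, the walk with
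steps $B_iI(U_i\le v)-A_i$, $i\in C$, attains its maximum at its beginning or at its end.

The next theorem is the basis of everything that follows.

\begin{Th}\label{batch}
Almost surely, the sequence $(1,2,\ldots)$ of customers is in exactly one way a concatenation
$C_1C_2\cdots C_NC_\infty$, $0\le N<\infty$, such that $C_1,\ldots,C_N$ are blocks,
$u(C_1)<\cdots<u(C_N)$, and $X_{C'}(1)\le0$ for every initial segment $C'$ of $C_\infty$. Furthermore:
\begin{itemize}
\item[(i)] Serving $C_N,\ldots,C_1$ as batches, starting from the empty state, results in the state $Z$.
\item[(ii)] The blocks, viewed as finite sequences of pairs $(A_i,U_i)$, are the points of a Poisson
process. Its intensity $\mu$ has total mass $\log(1/\pi_0)$. For every function $\chi\ge0$ of a group
that does not depend on the order of its customers,
\begin{equation}\label{mu}
\int\chi\,\dd\mu=\sum_{n=1}^\infty\frac1n\,\expect{\chi(1,\ldots,n);\ S_n(1)>0}.
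\end{equation}
\end{itemize}
\end{Th}
\Proof
Let $\tau(v)$ be the first maximizer of $n\mapsto S_n(v)$. For $v<v'$, the difference $S_n(v')-S_n(v)$ is
non-decreasing in $n$, which implies that $\tau(v)\le\tau(v')$. In particular, $\tau(v)$ is the first
maximizer over the finite range $n\le\tau(1)$. So $\tau$ is a right-continuous step function, and
$\tau(0)=0$. Let $0=t_0<\cdots<t_N$ be its values and $v_1<\cdots<v_N$ its jump points. Put
$C_j=(t_{j-1}+1,\ldots,t_j)$ and $C_\infty=(t_N+1,\ldots)$.

Since $\tau(v_j-)=t_{j-1}$, every initial segment $C'$ of $C_j$ has $X_{C'}(v_j-)\le0$. Since
$\tau(v_j)=t_j$, every non-empty final segment has $X_{C'}(v_j)>0$. Hence $C_j$ is a block with
$u(C_j)=v_j$. The condition on $C_\infty$ holds because $\tau(1)=t_N$.

Conversely, take any concatenation as in the theorem, and fix $v$. Let $j$ be the number of its blocks
with critical rank at most $v$. At level $v$, every non-empty final segment of $C_1\cdots C_j$ has a
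positive sum, and every initial segment of $C_{j+1}\cdots C_NC_\infty$ has a non-positive sum. Therefore
$\tau(v)$ is the length of $C_1\cdots C_j$. This proves uniqueness.

We now prove (i). For a set $E$ of customers, write $S_n^E=\sum_{i\le n}(B_iI(i\notin E)-A_i)$ and
\[
w(E)=\max_{0\le n\le t_N}S_n^E,\qquad \hat w(E)=\max_{0\le j\le N}S_{t_j}^E .
\]
By Lemma \ref{deletion}, it suffices to show that $w$ and $\hat w$ have the same minimum over
$|E|\le l$, for every $l$. Clearly $\hat w\le w$. Given $E\subseteq\{1,\ldots,t_N\}$, form $E'$ by taking
from each block $C_j$ its $|E\cap C_j|$ customers of highest rank. Then $|E'|=|E|$ and
$\hat w(E')\le\hat w(E)$. Within each block, $E'$ consists of the customers with rank above some level
$v$, which may depend on the block. The endpoint property now gives $w(E')=\hat w(E')\le\hat w(E)$, as
required.

For (ii), let $\mu$ be the sum over $n\ge1$ of the law of $(A_i,U_i)_{i\le n}$, restricted to the event
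that $(1,\ldots,n)$ is a block. Lemma \ref{cyclic} below and exchangeability yield (\ref{mu}). Fix $m$
and lengths $n_1,\ldots,n_m$. By uniqueness, the decomposition has $m$ blocks of these lengths if and
only if two conditions hold. The first is that the corresponding $m$ stretches of customers are blocks
with increasing critical ranks. The second is that the remaining customers satisfy the condition on
$C_\infty$; this has probability $\pi_0$, independently of the stretches. Summing over the lengths, we get
\[
\pr{N=m,\,C_1\in\dd x_1,\ldots,C_m\in\dd x_m}=\pi_0\,I\big(u(x_1)<\cdots<u(x_m)\big)\,
\mu(\dd x_1)\cdots\mu(\dd x_m).
\]
The critical rank has no atoms under $\mu$. So for every symmetric function $\chi_m\ge0$,
\[
\expect{\chi_m(C_1,\ldots,C_m);\,N=m}=\frac{\pi_0}{m!}\int\chi_m\,\dd\mu^{\otimes m}.
\]
Taking $\chi_m=1$ and summing over $m$ shows that $\mu$ has mass $\log(1/\pi_0)$. The last display then
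says that the blocks form a Poisson process with intensity $\mu$.\halmos

It remains to supply the variant of Spitzer's cyclic lemma that we used.

\begin{Lemma}\label{cyclic}
Exactly one of the $n$ cyclic shifts of an overloaded group of $n$ customers is a block.
\end{Lemma}
\Proof
Let $u=u(C)$, so that $X_C(u-)\le0<X_C(u)$. If a segment $C'$ avoids the critical customer, then
$X_{C'}(u-)=X_{C'}(u)$. It suffices to check (\ref{block}) for such segments, because the remaining
inequalities follow by subtracting the complementary segment from $X_C(u-)$ or $X_C(u)$.

Write the cyclic order as $(i_1,\ldots,i_{n-1},*)$, where $*$ is the critical customer. Put $p_0=0$ and
$p_j=X_{(i_1,\ldots,i_j)}(u)$. The shift $(i_{j+1},\ldots,i_{n-1},*,i_1,\ldots,i_j)$ is a block if and
only if $p_l\le p_j$ for $l>j$ and $p_l<p_j$ for $l<j$. This means that $j$ is the first maximizer of
$p_0,\ldots,p_{n-1}$.\halmos

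\section{The steady state under SRPT}\label{s4}

We now solve the batch queue. The first subsection gives the distribution of $Z$, and the second one gives
mean values.

\subsection{The remaining service times}

For $0<u<1$, let $G_u$ be the distribution of $D_u=-S_\eta(u)$, where $\eta=\min\{i\ge1:U_i>u\}$. Thus
$D_u$ is a sum of $\eta$ inter-arrival times minus a sum of $\eta-1$ service times of rank at most $u$,
and $\eta$ is geometric. On $(0,1)\times\{1,2,\ldots\}\times[0,\infty)$, define the measure
\begin{equation}\label{nu}
\nu(\dd u,k,\dd s)=\frac{\dd u}{1-u}\;G_u^{*k}(\dd s)\;I\big(0\le s<b(u)\big).
\end{equation}
Let $\langle x\rangle_y$ denote the representative of $x$ modulo $y$ in $(0,y]$. This is our main result.

\begin{Th}\label{main}
The measure $\nu$ has total mass $\log(1/\pi_0)$. Let $(u_j,k_j,s_j)$, $1\le j\le N$, be the points of a
Poisson process with intensity $\nu$, ordered so that $u_1>\cdots>u_N$. Put $y_j=b(u_j)$ and
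\begin{equation}\label{r}
r_0=\infty,\qquad r_j=\big\langle (r_{j-1}\wedge y_j)-s_j\big\rangle_{y_j}.
\end{equation}
Given the points, let $\Xi_1,\ldots,\Xi_N$ be independent, where $\Xi_j$ consists of $k_j-1$ independent
copies of $b(U)$ with $U$ uniform on $(u_j,1)$. Then $Z$ is distributed as the state that is empty if
$N=0$, and otherwise equals
\begin{equation}\label{Z}
\{r_N\}\ \uplus\ \{r_{j-1}\vee y_j:\ 2\le j\le N,\ r_{j-1}>s_j\}\ \uplus\ \Xi_1\uplus\cdots\uplus\Xi_N .
\end{equation}
In particular,
\begin{equation}\label{Q}
Q\stackrel d=\sum_{j=1}^N\big(k_j-I(r_{j-1}\le s_j)\big).
\end{equation}
\end{Th}
\Proof
Renumber the blocks of Theorem \ref{batch} in order of arrival, so that their critical ranks decrease.
Let $(u_j,k_j,s_j,\Xi_j)$ be the characteristics of the $j$th block. We first show that they have the
stated distribution.

By symmetry, the factor $1/n$ in (\ref{mu}) can be replaced by the requirement that a designated customer
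is the critical one. Give this customer the index $0$, with an independent pair $(A_0,U_0)$. Then
\begin{equation}\label{palm}
\int\chi\,\dd\mu=\sum_{n=0}^\infty\expect{\chi(0,1,\ldots,n);\ 0\le A_0-S_n(U_0)<b(U_0)}.
\end{equation}
On the event in (\ref{palm}), the group has $u=U_0$, $k=K_n(u)+1$ and $s=A_0-S_n(u)$. Given $u$, $s$ and
the set of customers with rank above $u$, the ranks of these customers are independent and uniform on
$(u,1)$. Next, $G_u^{*k}$ is the law of $-S_m(u)$, where $m$ is the index of the $k$th customer with rank
above $u$. We have $m=n+1$ precisely when $K_n(u)=k-1$ and $U_{n+1}>u$, and then
$-S_m(u)=A_{n+1}-S_n(u)$. Hence
\begin{equation}\label{Gk}
\frac{G_u^{*k}(\dd s)}{1-u}=\sum_{n=0}^\infty\pr{K_n(u)=k-1,\ A_0-S_n(u)\in\dd s}.
\end{equation}
So $\nu$ is the image of $\mu$ under $(u,k,s)$, and the claim follows from Theorem \ref{batch}(ii).

Let $Z_j$ be the state after the first $j$ blocks have been served as batches. By Theorem
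\ref{batch}(i), $Z=Z_N$. We show by induction that for $j\ge1$ the state $Z_j$ is given by (\ref{Z}) with
$j$ in place of $N$. Note that in this multiset $r_j\le y_j$, while all other elements are at least $y_j$.

Consider the $j$th batch, and write $r=r_{j-1}$, $y=y_j$ and $s=s_j$. Call the customers in the batch
with rank below $u_j$ {\em small}. Their service times are at most $y$, and add up to the duration of the
batch minus $s$. All elements of $\Xi_j$, and all elements of $Z_{j-1}$ other than $r$, are at least $y$.
We may therefore assume that the server first works on the small customers, together with $r$ if $r<y$,
and then on the critical customer. The latter receives at most $s<y$ units of service, so nobody else is
served. There are three cases.
\begin{itemize}
\item If $r\ge y$, the small customers are completed and the critical customer is left with $y-s$. For
$j\ge2$, the element $r$ stays as it is.
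\item If $s<r<y$, time runs out when $r-s$ units of work remain among $r$ and the small customers. The
largest of these is served last and has size at least $r$. So exactly one of them is left, with
remaining service time $r-s$. The critical customer stays at $y$.
\item If $r\le s$, then $r$ and the small customers are completed, and the critical customer is left with
$y+r-s$.
\end{itemize}
In each case $r$ is replaced by $r_j$ and the multiset $\Xi_j$ is added. For $j\ge2$, there is one further
element $r\vee y$ in the first two cases. This completes the induction.\halmos

From now on we use the points constructed in this proof, so that (\ref{Z}) and (\ref{Q}) hold almost
surely. Theorem \ref{main} can also be written as a series. Put
\[
H_{u,z}(\dd s)=\sum_{n=0}^\infty\expect{z^{K_n(u)};\ A_0-S_n(u)\in\dd s},\qquad H_u=H_{u,1}.
\]
By (\ref{Q}) and (\ref{Gk}), we have for $0\le z\le1$,
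\begin{equation}\label{pgf}
\expect{z^Q}=\pi_0\sum_{m=0}^\infty\ \int\limits_{\substack{1>u_1>\cdots>u_m>0\\ 0\le s_j<b(u_j)}}\
\prod_{j=1}^m z^{I(r_{j-1}>s_j)}\,H_{u_j,z}(\dd s_j)\,\dd u_j .
\end{equation}
The $m$th integral is at most $(\log(1/\pi_0))^m/m!$. Adding up the elements of (\ref{Z}) gives
$W=\sum_jX_{C_j}(1)$, which by (\ref{mu}) is Spitzer's identity for the workload.

For the tail of $Q$, another form of (\ref{Q}) is more convenient. For $p\ge1$ and real $x$, define
\[
\omega_p(x)=\lfloor x\rfloor+\min\{1,\ p\,(x-\lfloor x\rfloor)\}.
\]
These maps are non-decreasing, and they satisfy
\begin{equation}\label{omega}
\begin{array}{ll}
\omega_p\circ\omega_{p'}=\omega_{pp'},\qquad&\omega_p(x+1)=\omega_p(x)+1,\\[1mm]
\lceil\omega_p(x)\rceil=\lceil x\rceil,&0\le\omega_p(x)-x\le1-1/p\le\log p.
\end{array}
\end{equation}

\begin{Cor}\label{scalar}
Put $x_j=k_j-s_j/y_j$. Let $L_0=0$, $L_1=x_1$, and $L_j=\omega_{y_{j-1}/y_j}(L_{j-1})+x_j$ for $j\ge2$.
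Then $Q=\lceil L_N\rceil$.
\end{Cor}
\Proof
We claim that $L_j=|Z_j|-1+r_j/y_j$ for $j\ge1$. This is clear for $j=1$. If it holds for $j-1$, then
$\omega_{y_{j-1}/y_j}(L_{j-1})=|Z_{j-1}|-1+(r_{j-1}\wedge y_j)/y_j$. With $I_j=I(r_{j-1}\le s_j)$, we have
$|Z_j|=|Z_{j-1}|+k_j-I_j$ and $r_j=(r_{j-1}\wedge y_j)-s_j+y_jI_j$. This gives the claim for $j$. Since
$0<r_N\le y_N$, the corollary follows.\halmos

\subsection{Mean queue length and mean sojourn time}

Let $R_u=r_j$, where $j$ is the number of points whose first coordinate exceeds $u$. For a bounded
measurable function $\chi$ on $(0,\infty]$, write $\chi(R_u)-\chi(\infty)$ as a telescoping sum over
these points. The Mecke formula for Poisson processes \cite[Theorem 4.1]{LP} gives
\begin{equation}\label{volterra}
\expect{\chi(R_u)}=\chi(\infty)+\int_u^1\!\int_{[0,b(v))}
\E\big\{\chi\big(\langle(R_v\wedge b(v))-s\rangle_{b(v)}\big)-\chi(R_v)\big\}\,H_v(\dd s)\,\dd v .
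\end{equation}
This is a linear Volterra equation for the law of $R_u$. Because
$\int_0^1H_v([0,b(v)))\,\dd v=\log(1/\pi_0)$ is finite, it has a unique solution among families of
probability measures, which can be found by iteration.

\begin{Th}\label{mean}
Let $\psi:[0,\infty)\to[0,\infty)$ be non-decreasing with $\psi(0)=0$, and put
\[
\Delta_\psi(r,y,s)=\psi\big(y-(s-r)^+\big)+\psi\big((r-s)^+\big)-\psi(r).
\]
Then $\expect{\sum_{x\in Z}\psi(x)}={\cal M}(\psi)$, where
\[
{\cal M}(\psi)=\int_0^1\Big[\psi(b(u))\,H_u((-\infty,0))+\int_{[0,b(u))}
\expect{\Delta_\psi(R_u\wedge b(u),b(u),s)}\,H_u(\dd s)\Big]\dd u .
\]
In particular, the mean queue length at arrivals and the mean steady-state sojourn time are
\begin{equation}\label{means}
\expect Q=\int_0^1\E\big\{H_u\big((-\infty,R_u\wedge b(u))\big)\big\}\,\dd u,\qquad
\expect{V_{SRPT}}=\expect B+{\cal M}(\psi_B),
\end{equation}
with $\psi_B(x)=\expect{B\wedge x}$.
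\end{Th}
\Proof
By the three cases in the proof of Theorem \ref{main}, the $j$th batch increases $\sum\psi(x)$ by
\[
\sum_{x\in\Xi_j}\psi(x)+\Delta_\psi(r_{j-1}\wedge y_j,y_j,s_j).
\]
Both terms are non-negative. By (\ref{Gk}), the points $(u_j,s_j)$ have intensity $H_u(\dd s)\,\dd u$ on
$0\le s<b(u)$, so the Mecke formula yields the second term of ${\cal M}(\psi)$. For the first term, note
that customer $0$ contributes to $\Xi(0,1,\ldots,n)$ if and only if the customers of lower rank already
have more work than the duration of the group, that is, $A_0-S_n(U_0)<0$. The symmetry argument that
led to (\ref{palm}) now gives the first term. The choice $\psi(x)=I(x>0)$ gives $\expect Q$.

For the sojourn time we use the familiar accounting by pairwise delays. For a state
$z=\{z_1,\ldots,z_n\}$, let
\[
\Gamma(z)=\int_0^\infty|T_tz|\,\dd t=\sum_iz_i+\sum_{i<j}z_i\wedge z_j .
\]
Between arrivals, $\Gamma$ decreases at a rate equal to the queue length. An arrival with service time
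$B$ increases it by $B+\sum_iz_i\wedge B$. Since $\Gamma$ vanishes on the empty state, the sum of these
increases over a busy cycle equals the sum of the sojourn times in that cycle. Take expectations and
divide by the mean number $1/\pi_0$ of customers in a cycle. This gives
$\expect{V_{SRPT}}=\expect B+\expect{\sum_{x\in Z}\psi_B(x)}$.\halmos

\section{The tail of the queue length}\label{s5}

We first obtain the decay rate of $Q$, without further assumptions. The precise asymptotics depend on
the service-time distribution near the minimizer $y^*$ of $g$, which we call the {\em dominant size}.
They are derived in the remaining subsections.

\subsection{The decay rate}

\begin{Th}\label{decay}
Let $\gamma=\min_{y>0}y\gamma_y$, as in (\ref{gdef}). Then $\expect{\e^{\theta Q}}<\infty$ for all
$\theta<\gamma$, and $\pr{Q\ge n}\ge\e^{-\gamma n}$ for all $n\ge1$. In particular,
$\log\pr{Q>n}\sim-\gamma n$ as $n\to\infty$. The time-stationary queue length has the same decay rate.
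\end{Th}

The idea is as follows. When service times are capped at $y$, each customer accounts for at most $y$
units of work. A capped workload of $ny$, which has probability about $\e^{-ny\gamma_y}$, therefore forces
at least $n$ customers to be present under any discipline. The theorem says that under SRPT no other
scenario is exponentially more likely than the best of these. For example, nothing is gained on this
scale by letting the cap vary in time.

\medskip
\Proof
By (\ref{Q}), we have $Q\le\sum_jk_j$. So the first statement follows from Lemma \ref{expmom} below, with
${\cal Y}=(0,\infty)$.

For the lower bound, consider customers $1,\ldots,m$. Those who have left were served within a time
$A_1+\cdots+A_m$, and at most $Q$ of them remain. Hence $\sum_{i\le m}(B_i\wedge y-A_i)\le yQ$ for all
$m$, that is, $W_y\le yQ$. Let $y$ minimize $g$, and tilt the steps $B_i\wedge y-A_i$ exponentially with
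parameter $\gamma_y$. The tilted walk has positive drift, and it overshoots any level $x\ge0$ by at most
$y$. Wald's likelihood-ratio identity \cite[Chapter XIII]{Asmussen} gives
$\pr{W_y>x}\ge\e^{-\gamma_y(x+y)}$. Now take $x=(n-1)y$.

The time-stationary queue length is $Q^e=|T_{A^e}(Z\uplus\{B\})|$, where $Z$, $B$ and the equilibrium
inter-arrival time $A^e$ are independent. We have $Q^e\le Q+1$, and the argument above gives
$yQ^e\ge W_y-A^e$. So $Q^e$ has decay rate $\gamma$ as well.\halmos

\begin{Lemma}\label{expmom}
If ${\cal Y}$ is closed in $(0,\infty)$ and $0<\theta<\inf_{\cal Y}g$, then
$\int\e^{\theta k}I(b(u)\in{\cal Y})\,\dd\nu<\infty$. Consequently,
$\E\exp\{\theta\sum_jk_jI(y_j\in{\cal Y})\}<\infty$.
\end{Lemma}
\Proof
Fix $u$ with $y=b(u)\in{\cal Y}$. Customers with rank at most $u$ have $B_i\le y$, and the others have
$B_i\ge y$. Therefore
\[
K_n(u)+\frac{S_n(u)}y=\sum_{i=1}^n\frac{B_i\wedge y-A_i}y .
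\]
On the event $\{A_0-S_n(u)<y\}$ we have $1+S_n(u)/y>0$. By (\ref{Gk}),
\[
\sum_{k=1}^\infty\e^{\theta k}\,\frac{G_u^{*k}([0,y))}{1-u}
\le\sum_{n=0}^\infty\E\big\{\e^{\theta(K_n(u)+1)}\,\e^{\theta(1+S_n(u)/y)}\big\}
=\frac{\e^{2\theta}}{1-M(\theta,y)} .
\]
By (\ref{Mbound}), this is at most a constant times $1+b(u)$, whose integral over $(0,1)$ is
$1+\expect B$. The second statement is the exponential formula for Poisson processes.\halmos

\subsection{Localization at the dominant size}

In the rest of this section we assume that $g$ has a unique minimizer $y^*$. For $\varepsilon>0$, let
${\cal Y}_\varepsilon=(y^*\e^{-\varepsilon},y^*\e^{\varepsilon})$, and define the compound Poisson
variable
\[
J_\varepsilon=\sum_jx_j\,I(y_j\in{\cal Y}_\varepsilon),\qquad x_j=k_j-s_j/y_j .
\]
By Lemma \ref{glemma}, the infimum of $g$ outside ${\cal Y}_\varepsilon$ is larger than $\gamma$. Lemma
\ref{expmom} thus gives
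\begin{equation}\label{outside}
\int\e^{\theta k}\,I(b(u)\notin{\cal Y}_\varepsilon)\,\dd\nu<\infty\qquad\mbox{for some }\theta>\gamma .
\end{equation}

\begin{Prop}\label{local}
Let $\kappa>0$. Suppose that for every sufficiently small $\varepsilon>0$ there is a
$c_\varepsilon\in(0,\infty)$ with $\pr{J_\varepsilon>t}\sim c_\varepsilon t^{\kappa-1}\e^{-\gamma t}$ as
$t\to\infty$. Then $\pr{Q>n}\sim Cn^{\kappa-1}\e^{-\gamma n}$ for some $C\in(0,\infty)$.
\end{Prop}
\Proof
By (\ref{omega}), the recursion of Corollary \ref{scalar} can be read as follows. A level $y$ decreases
from $\infty$ to $0$, and a value $L$ starts at $0$. When the level moves from $y$ to $y'$ without
meeting a point, $L$ is replaced by $\omega_{y/y'}(L)$. At level $y_j$ we add $x_j$. At the end we round
up.

Let $L^+$ be the value at level $y^*\e^\varepsilon$, after all points with $y_j\ge y^*\e^\varepsilon$
have been used. While the level crosses ${\cal Y}_\varepsilon$, the points add $J_\varepsilon$. By the
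last property in (\ref{omega}), the maps $\omega$ add an amount $\delta\in[0,2\varepsilon]$ there. Let
$\Psi:\mathbb R\to\mathbb Z$ be the composition of all remaining operations, including the rounding. Then
\[
Q=\Psi(L^++J_\varepsilon+\delta).
\]
The objects $L^+$, $J_\varepsilon$ and $\Psi$ depend on disjoint parts of the Poisson process, so they
are independent.

Let $K^+$ and $K^-$ be the sums of the $k_j$ over the points above and below ${\cal Y}_\varepsilon$. By
(\ref{omega}) and $0<x_j\le k_j$, we have $0\le L^+\le K^+$ and $x\le\Psi(x)\le\lceil x\rceil+K^-$. Hence
$\Theta=-\inf\{x:\Psi(x)>0\}$ lies in $[0,K^-]$. Since $\Psi$ is non-decreasing and
$\Psi(x+1)=\Psi(x)+1$, we have for every integer $n$,
\[
x+\Theta>n\quad\Longrightarrow\quad\Psi(x)>n\quad\Longrightarrow\quad x+\Theta\ge n .
\]
The variable $Y=L^++\Theta$ is independent of $J_\varepsilon$, and it follows that
\[
\pr{J_\varepsilon+Y>n}\le\pr{Q>n}\le\pr{J_\varepsilon+Y>n-3\varepsilon}.
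\]
By (\ref{outside}), $\expect{\e^{\theta Y}}<\infty$ for some $\theta>\gamma$, while the tail of
$\e^{J_\varepsilon}$ is regularly varying with index $-\gamma$. Under these conditions, Breiman's lemma
\cite{Breiman} on products states that
$\pr{J_\varepsilon+Y>t}\sim\expect{\e^{\gamma Y}}\pr{J_\varepsilon>t}$. Put
$C_\varepsilon=c_\varepsilon\expect{\e^{\gamma Y}}\in(0,\infty)$. The lower and upper limits of
$n^{1-\kappa}\e^{\gamma n}\pr{Q>n}$ both lie in $[C_\varepsilon,\e^{3\gamma\varepsilon}C_\varepsilon]$.
So they are positive and finite, and letting $\varepsilon\downarrow0$ shows that their ratio is
$1$.\halmos

\subsection{No mass at the dominant size}

Suppose that, in a neighborhood of $y^*$, the service time has a positive and twice continuously
differentiable density $f$. Let $h=f/\bar F$ be the hazard rate. The function $M(\theta,y)$ is then of
class $C^3$ near $(\gamma,y^*)$, and its $\theta$-derivative at that point is positive by strict
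convexity. By the implicit function theorem, $g$ is of class $C^3$ near $y^*$.

\begin{Th}\label{smooth}
Suppose that $g$ has a unique minimizer $y^*$, that $B$ has a density as above near $y^*$, and that
$g''(y^*)>0$. Then there is a $C\in(0,\infty)$ such that, as $n\to\infty$,
\begin{equation}\label{kappa}
\pr{Q>n}\sim C\,n^{\kappa-1}\e^{-\gamma n},\qquad\mbox{with}\quad
\kappa=\sqrt{\frac{\gamma\,h(y^*)}{y^*g''(y^*)}}\,.
\end{equation}
Moreover, $\kappa>1$.
\end{Th}

To see where $\kappa$ comes from, think of the workload $W_{y^*}$. In Spitzer's identity, the jumps of
$W_{y^*}/y^*$ have an intensity of roughly $x^{-1}\e^{-\gamma x}$, like those of an exponential variable.
Under SRPT, a block that leaves $k$ customers may have its critical service time anywhere within order
$k^{-1/2}$ of $y^*$. This freedom multiplies the intensity by $\kappa$, and turns the exponential tail
into that of a gamma variable with shape $\kappa$.

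\medskip
\Proof
Let $\Pi$ be the intensity of the jumps $x=k-s/y$ of $J_\varepsilon$. Write $t=m-w$, with
$m=\lceil t\rceil$ and $0\le w<1$. Then $x>t$ if and only if $k>m$, or $k=m$ and $s<wy$. For small
$\varepsilon$, Lemma \ref{llt} below gives
\begin{align*}
\Pi((t,\infty))&=\frac\kappa\gamma\Big[\frac{\e^{\gamma w}-1}m\,\e^{-\gamma m}
+\sum_{k>m}\frac{\e^\gamma-1}k\,\e^{-\gamma k}\Big]+O(m^{-3/2}\e^{-\gamma m})\\
&=\e^{-\gamma t}\Big[\frac\kappa{\gamma t}+O(t^{-3/2})\Big].
\end{align*}
By Lemma \ref{gamma} below, the assumption of Proposition \ref{local} holds, and (\ref{kappa}) follows.
The inequality $\kappa>1$ is part of Lemma \ref{llt}.\halmos

\begin{Lemma}\label{llt}
Under the assumptions of Theorem \ref{smooth}, we have $\kappa>1$. For each sufficiently small
$\varepsilon>0$, uniformly in $w\in[0,1]$ as $m\to\infty$,
\[
\nu\{b(u)\in{\cal Y}_\varepsilon,\ k=m,\ s<w\,b(u)\}
=\e^{-\gamma m}\Big[\frac{\kappa\,(\e^{\gamma w}-1)}{\gamma m}+O(m^{-3/2})\Big].
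\]
\end{Lemma}
\Proof
Near $y^*$ we substitute $u=F(y)$, and write $D_y$ and $G_y$ for $D_u$ and $G_u$. By (\ref{nu}), the
quantity to be estimated is
\begin{equation}\label{integral}
\int_{{\cal Y}_\varepsilon}h(y)\,G_y^{*m}([0,wy))\,\dd y .
\end{equation}

We begin by locating the saddle point. Put $q(\alpha,y)=\Phi_A(-\alpha)\expect{\e^{\alpha B};B\le y}$. For
$\alpha>0$ with $q(\alpha,y)<1$, summing a geometric series gives
\[
\Lambda(\alpha,y):=\log\expect{\e^{-\alpha D_y}}=\log\frac{\bar F(y)\Phi_A(-\alpha)}{1-q(\alpha,y)} .
\]
We have $q(\alpha,y)+\bar F(y)\Phi_A(-\alpha)\e^{\alpha y}=\Phi_A(-\alpha)\Phi_{B\wedge y}(\alpha)$, which
equals $1$ at $\alpha=\gamma_y$. Since $\bar F(y^*)>0$, it follows that $q<1$ near $(\alpha^*,y^*)$,
where $\alpha^*=\gamma/y^*$. In that neighborhood, $\Lambda$ and its $\alpha$-derivatives are of class
$C^3$. With subscripts of $\Lambda$ denoting partial derivatives, we find
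\begin{equation}\label{Lambda}
\Lambda(\gamma_y,y)=-y\gamma_y=-g(y),\qquad
\Lambda_y(\alpha,y)=h(y)\big(\e^{\Lambda(\alpha,y)+\alpha y}-1\big).
\end{equation}
In particular $\Lambda_y(\gamma_y,y)=0$, so that
\begin{equation}\label{gprime}
g'(y)=-\Lambda_\alpha(\gamma_y,y)\,\frac{\dd\gamma_y}{\dd y}.
\end{equation}
As $g'(y^*)=0$, the derivative of $\gamma_y=g(y)/y$ at $y^*$ is $-\alpha^*/y^*\ne0$. Hence
$\Lambda_\alpha(\alpha^*,y^*)=0$. Write $h^*=h(y^*)$ and
$\sigma^2=\Lambda_{\alpha\alpha}(\alpha^*,y^*)$. Then $\sigma^2>0$, since $D_{y^*}$ is not constant. By
(\ref{Lambda}), we have $\Lambda_{\alpha y}=h^*y^*$ and $\Lambda_{yy}=h^*\alpha^*$ at $(\alpha^*,y^*)$.
Differentiating (\ref{gprime}) yields
\begin{equation}\label{gsecond}
g''(y^*)=\alpha^*h^*-(\alpha^*\sigma/y^*)^2 .
\end{equation}
Thus $\kappa^2=\alpha^*h^*/g''(y^*)>1$.

For $y$ near $y^*$, let $\alpha(y)$ be the solution of $\Lambda_\alpha(\alpha,y)=0$ near $\alpha^*$. Put
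$\ell(y)=-\Lambda(\alpha(y),y)$ and $\sigma(y)^2=\Lambda_{\alpha\alpha}(\alpha(y),y)$. These functions
are of class $C^3$, with $\ell(y^*)=\gamma$ and $\ell'(y^*)=0$. Using (\ref{gsecond}), we obtain
\begin{equation}\label{ell}
\ell''(y^*)=\frac{\Lambda_{\alpha y}^2}{\Lambda_{\alpha\alpha}}-\Lambda_{yy}
=\frac{(h^*y^*)^2}{\sigma^2}-h^*\alpha^*=\Big(\frac{h^*y^*}{\kappa\sigma}\Big)^2>0 .
\end{equation}
We take $\varepsilon$ so small that all this holds on the closure of ${\cal Y}_\varepsilon$, and that
$\ell(y)\ge\gamma+c(y-y^*)^2$ there for some $c>0$.

Next we need a local estimate. Let $\tilde G_y(\dd s)=\e^{\ell(y)-\alpha(y)s}G_y(\dd s)$. This is a
probability distribution with mean $0$ and variance $\sigma(y)^2$. For $y\in{\cal Y}_\varepsilon$, its
variance is bounded away from $0$ and its fourth moment is bounded. It also satisfies Cram\'er's
condition uniformly. To see this, fix a compact interval of length $2\beta>0$ to the left of
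${\cal Y}_\varepsilon$ on which $f$ is bounded away from $0$. Restrict $D_y$ to the event that $\eta=2$
and that $B_1$ lies in this interval; there $D_y=A_1+A_2-B_1$. This shows that $\tilde G_y$ dominates
$c'>0$ times the convolution of a probability distribution with a uniform distribution on an interval of
length $2\beta$, where $c'$ does not depend on $y$. The characteristic function of $\tilde G_y$ at
$t\neq0$ is therefore at most $1-c'+c'|\sin(\beta t)/(\beta t)|$ in modulus.

We apply the Edgeworth expansion with explicit remainder \cite[Chapter VI, Theorem 1]{Petrov}. Let
${\cal N}$ be the standard normal distribution function and $\mu_3(y)$ the third moment of $\tilde G_y$.
Then
\[
\tilde G_y^{*m}\big((-\infty,x\sigma(y)\sqrt m)\big)
={\cal N}(x)+\frac{\mu_3(y)(1-x^2){\cal N}'(x)}{6\sigma(y)^3\sqrt m}+O(1/m).
\]
The remainder is controlled by the variance, the fourth moment and the supremum of the modulus of the
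characteristic function away from the origin. So it is uniform in $x$ and in $y\in{\cal Y}_\varepsilon$.
Taking differences, we get $\tilde G_y^{*m}([0,s))=s/(\sigma(y)\sqrt{2\pi m})+O(1/m)$, uniformly for
$0\le s\le y$. Integration by parts then gives
\[
G_y^{*m}([0,wy))=\e^{-m\ell(y)}\int_{[0,wy)}\e^{\alpha(y)s}\,\tilde G_y^{*m}(\dd s)
=\e^{-m\ell(y)}\Big[\frac{\e^{\alpha(y)wy}-1}{\alpha(y)\sigma(y)\sqrt{2\pi m}}+O(1/m)\Big].
\]

Finally, insert this in (\ref{integral}) and apply Laplace's method. The coefficient of $m^{-1/2}$ is
Lipschitz in $y$, uniformly in $w$, and $\ell$ is of class $C^3$. Therefore (\ref{integral}) equals
\[
\e^{-\gamma m}\Big[\frac{h^*(\e^{\gamma w}-1)}{\alpha^*\sigma\sqrt{\ell''(y^*)}\;m}+O(m^{-3/2})\Big].
\]
By (\ref{ell}) and $\alpha^*y^*=\gamma$, this is the assertion.\halmos

The second lemma is proved by a size-biasing argument that is standard for logarithmic combinatorial
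structures; see Arratia {\em et al.}~\cite{ABT}.

\begin{Lemma}\label{gamma}
Let $J$ be the sum of the points of a Poisson process on $(0,\infty)$ with finite intensity $\Pi$.
Suppose that $\Pi((t,\infty))=\e^{-\gamma t}[\kappa/(\gamma t)+O(t^{-3/2})]$ as $t\to\infty$, where
$\gamma,\kappa>0$. Then $\pr{J>t}\sim c\,t^{\kappa-1}\e^{-\gamma t}$ for some $c\in(0,\infty)$.
\end{Lemma}
\Proof
There is a constant $c_0$ such that, as $\theta\downarrow0$,
\[
\log\expect{\e^{(\gamma-\theta)J}}=(\gamma-\theta)\int_0^\infty\e^{(\gamma-\theta)t}\,\Pi((t,\infty))\,\dd t
=\kappa\log(1/\theta)+c_0+o(1).
\]
By Karamata's Tauberian theorem \cite[Theorem 1.7.1]{BGT},
$P(t):=\expect{\e^{\gamma J};J\le t}\sim c_1t^\kappa$ with $c_1>0$. Put
$\vartheta(v)=\e^{\gamma v}\int xI(x>v)\,\Pi(\dd x)$ for real $v$. This function is bounded, tends to
$\kappa/\gamma$ as $v\to\infty$, and equals $\vartheta(0)\e^{\gamma v}$ for $v\le0$. The Mecke formula
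gives
\[
\e^{\gamma t}\,\expect{J;J>t}=\int_{[0,\infty)}\vartheta(t-v)\,P(\dd v).
\]
Fix $\delta\in(0,1)$. The range $v\le(1-\delta)t$ contributes
$(\kappa c_1/\gamma+o(1))(1-\delta)^\kappa t^\kappa$. The range $(1-\delta)t<v\le(1+\delta)t$ contributes
at most a constant times $[(1+\delta)^\kappa-(1-\delta)^\kappa+o(1)]t^\kappa$. The rest tends to $0$,
because $P$ grows polynomially. Letting $\delta\downarrow0$, we obtain
$\expect{J;J>t}\sim(\kappa c_1/\gamma)t^\kappa\e^{-\gamma t}$. The lemma follows from
\[
t\,\pr{J>t}\le\expect{J;J>t}\le(1+\delta)t\,\pr{J>t}+\expect{J;J>(1+\delta)t},
\]
in which the last term is negligible for each $\delta>0$.\halmos

\subsection{Mass at the dominant size}

The point $y^*$ always belongs to the support of $B$. Indeed, $\alpha\mapsto M(\gamma,\gamma/\alpha)$ has
a maximum at $\gamma/y^*$, and it would be strictly convex near that point if $y^*$ were outside the
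support. So $y^*$ is an isolated atom whenever $B$ takes finitely many values. In that case the critical
service time cannot fluctuate around $y^*$, and the polynomial factor disappears.

\begin{Th}\label{atom}
Suppose that $g$ has a unique minimizer $y^*$, that $y^*$ is an isolated point of the support of $B$, and
that $B\wedge y^*-A$ is non-lattice. Then $\pr{Q>n}\sim C\e^{-\gamma n}$ for some $C\in(0,\infty)$.
\end{Th}
\Proof
For small $\varepsilon$, the variable $J_\varepsilon$ equals $J=\sum_jx_jI(y_j=y^*)$. For a group $C$, put
\[
x^*(C)=\frac1{y^*}\Big(\sum_{i\in C}(B_i\wedge y^*-A_i)\Big)^+ .
\]
This vanishes unless $C$ is overloaded. For overloaded $C$ we have $x^*(C)\le k(C)$, and
$x^*(C)=k(C)-s(C)/y^*$ if $y(C)=y^*$. Spitzer's identity \cite{Spitzer} says that $W_{y^*}/y^*$ is
compound Poisson, with jump intensity $\sum_nn^{-1}\pr{x^*(1,\ldots,n)\in\dd x}$ on $(0,\infty)$. By
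(\ref{mu}), this means that
\[
W_{y^*}/y^*\stackrel d=J+J',\qquad J'=\sum_jx^*(C_j)\,I(y(C_j)\ne y^*),
\]
where $J$ and $J'$ are independent. Let $\Pi'$ be the jump intensity of $J'$, with total mass $\|\Pi'\|$.
By (\ref{outside}), $\int\e^{\gamma x}\Pi'(\dd x)<\infty$. The signed measure
$\zeta=\e^{\|\Pi'\|}\sum_{j\ge0}(-\Pi')^{*j}/j!$ is the convolution inverse of the law of $J'$. It
satisfies $\int\e^{\gamma x}|\zeta|(\dd x)<\infty$ and
$\int\e^{\gamma x}\zeta(\dd x)=1/\expect{\e^{\gamma J'}}>0$.

By Lundberg's inequality and the Cram\'er--Lundberg theorem \cite[Section XIII.5]{Asmussen}, the function
$\e^{\gamma t}\pr{W_{y^*}/y^*>t}$ is at most $1$ on $\mathbb R$, and has a limit $c>0$ as $t\to\infty$.
Dominated convergence yields
\[
\e^{\gamma t}\,\pr{J>t}=\int\e^{\gamma t}\,\pr{W_{y^*}/y^*>t-x}\,\zeta(\dd x)\to c/\expect{\e^{\gamma J'}} .
\]
Now apply Proposition \ref{local} with $\kappa=1$.\halmos

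\section{Complements}\label{s6}

Section \ref{s6.1} shows how much is lost by giving priority according to original service times. In
Section \ref{s6.2} we specialize to Poisson arrivals and check Theorem \ref{mean} against \cite{SM66}.
Section \ref{s6.3} verifies the assumptions of Theorem \ref{smooth} for the $M/M/1$ queue at every load.

\subsection{Comparison with preemptive shortest job first}\label{s6.1}

Preemptive shortest job first (PSJF) always serves the customer of lowest rank. Let $\hat Q$ be its
steady-state queue length at arrivals. Put $k(C)=0$ if $C$ is not overloaded.

\begin{Prop}
We have $\hat Q=\sum_jk_j$. Hence $0\le\hat Q-Q\le(N-1)^+$, where $N$ is Poisson with mean
$\log(1/\pi_0)$, and
\[
\expect{z^{\hat Q}}=\exp\Big\{\sum_{n=1}^\infty\frac1n\big(\expect{z^{k(1,\ldots,n)}}-1\big)\Big\},
\qquad 0\le z\le1 .
\]
The decay rate of $\hat Q$ is $\gamma$. Under the assumptions of Theorem \ref{smooth}, there is a
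$\hat C\in(0,\infty)$ such that
\[
\pr{\hat Q>n}\sim\hat C\,n^{\hat\kappa-1}\e^{-\gamma n},\qquad
\hat\kappa=\kappa\,\frac{\e^\gamma-1}\gamma>\kappa .
\]
\end{Prop}
\Proof
Under PSJF, the customers with rank at most $v$ are not affected by the others. Their remaining work is
$\max_nS_n(v)=\sum_jX_{C_j}(v)^+$. The jump of this function at $v=U_i$ is the remaining service time of
customer $i$, and $X_C(\cdot)^+$ has exactly $k(C)$ jumps. So $\hat Q=\sum_jk_j$. The bound on $\hat Q-Q$
follows from (\ref{Q}), and the generating function from (\ref{mu}). The decay rate follows from Lemma
\ref{expmom} and $\hat Q\ge Q$.

Put $\beta_m=\e^{\gamma m}\nu\{k=m\}$ and $p_n=\e^{\gamma n}\pr{\hat Q=n}$. Lemma \ref{llt} with $w=1$,
together with (\ref{outside}), gives $\beta_m=\hat\kappa/m+O(m^{-3/2})$. Hence
$\sum_np_nz^n=\pi_0\exp\{\sum_m\beta_mz^m\}\sim c(1-z)^{-\hat\kappa}$ as $z\uparrow1$. By Karamata's
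theorem, $p_0+\cdots+p_n\sim c'n^{\hat\kappa}$ with $c'>0$; in particular $p_n=o(n^{\hat\kappa})$.
Differentiating the generating function gives $np_n=\sum_{m=1}^nm\beta_m\,p_{n-m}$. Since
$m\beta_m\to\hat\kappa$, we get $np_n\sim\hat\kappa c'n^{\hat\kappa}$, and summing the tail completes the
proof.\halmos

Thus PSJF attains the optimal decay rate in every $GI/GI/1$ queue. In the smooth case, its tail
nevertheless exceeds the optimal one by a factor of order $n^{\hat\kappa-\kappa}$.

\subsection{Poisson arrivals}\label{s6.2}

Let $A$ be exponential with rate $\lambda$. By PASTA, $Q$ is now also the time-stationary queue length.
The value $g(y)$ is the solution $\theta$ of
\begin{equation}\label{poisson}
\lambda\int_0^y\e^{\theta x/y}\,\bar F(x)\,\dd x=1 .
\end{equation}
One factor in the integrand increases and the other decreases. By Chebyshev's integral inequality, the
left-hand side is therefore at most $\rho(\e^\theta-1)/\theta$, with equality if $B\equiv y$. This proves
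the following.

\begin{Cor}
In the $M/G/1$ SRPT queue with load $\rho$, the decay rate $\gamma$ is at least the positive root of
$\rho(\e^\theta-1)=\theta$. Equality holds for deterministic service times.
\end{Cor}

So at a given load, deterministic service times are the worst case for the decay rate, and no
heavy-tailed distribution does worse.

We next evaluate (\ref{means}). Assume that $F$ is continuous, and index $H$ and $R$ by $y=b(u)$. Put
$\rho(y)=\lambda\expect{B;B\le y}$ and $m_2(y)=\expect{B^2;B\le y}$. Let $\xi(t)$ be $t$ minus the work
brought in during $(0,t)$ by customers with service time at most $y$. Then $H_y$ is $\lambda$ times the
expected occupation measure of $\xi$. This process increases with slope $1$ between its downward jumps. A
level that it visits is visited $1/(1-\rho(y))$ times on average. It visits all levels above its infimum,
which has mean $-\lambda m_2(y)/(2(1-\rho(y)))$ by the Pollaczek--Khinchine formula. Hence
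\[
H_y(\dd s)=\frac{\lambda\,\dd s}{1-\rho(y)}\quad(s\ge0),\qquad
H_y((-\infty,0))=\frac{\lambda^2m_2(y)}{2(1-\rho(y))^2}.
\]
The points $y_j$ thus have intensity $\dd\rho(y)/(1-\rho(y))$. Given these points, the $s_j$ are
independent and uniform on $[0,y_j)$, so by (\ref{r}) each $r_j$ is uniform on $(0,y_j]$. Conditioning on
the smallest point $x$ above $y$, we find that on $(0,y)$ the variable $R_y$ has the constant density
\[
\int_y^\infty\frac{\lambda F(\dd x)}{1-\rho(x)}\cdot\frac{1-\rho(x)}{1-\rho(y)}
=\frac{\lambda\bar F(y)}{1-\rho(y)} .
\]
By (\ref{means}) and Little's law,
\[
\expect{V_{SRPT}}=\frac{\expect Q}\lambda
=\int_0^\infty\Big[\frac{\lambda\,(m_2(y)-y^2\bar F(y))}{2(1-\rho(y))^2}+\frac y{1-\rho(y)}\Big]F(\dd y).
\]
Now $y/(1-\rho(y))=\int_0^y\dd t/(1-\rho(t))+\int_0^y\lambda t^2F(\dd t)/(1-\rho(t))^2$. Applying
Fubini's theorem to the last term, we arrive at
\[
\expect{V_{SRPT}}=\int_0^\infty\Big[\frac{\lambda\,(m_2(y)+y^2\bar F(y))}{2(1-\rho(y))^2}
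+\int_0^y\frac{\dd t}{1-\rho(t)}\Big]F(\dd y),
\]
which is the formula of Schrage \& Miller \cite{SM66}.

\subsection{Numerical example}\label{s6.3}

Consider the $M/M/1$ queue with $\expect B=1$, so that $h\equiv1$ and $\lambda=\rho$. Let
$\phi(t)=t/(\e^t-1)$, with $\phi(0)=1$. The substitution $t=\theta-y$ turns (\ref{poisson}) into
\[
y=\phi(t)/\rho,\qquad g(y)=t+\phi(t)/\rho .
\]
We have $\phi(t)=(t/2)\coth(t/2)-t/2$ and $(x\coth x)''=2(x\coth x-1)/\sinh^2x>0$. So $\phi''>0$, the
derivative $\phi'$ increases from $-1$ to $0$, and $t\mapsto y$ is a diffeomorphism from $\mathbb R$ onto
$(0,\infty)$. It follows that $g$ has a unique minimizer, given by the solution $t^*$ of
$\phi'(t)=-\rho$. At that point $\dd y/\dd t=-1$, so $g''(y^*)=\phi''(t^*)/\rho>0$. Theorem \ref{smooth}
thus applies for every $\rho\in(0,1)$, with
\[
\gamma=t^*+\frac{\phi(t^*)}\rho,\qquad \kappa^2=\frac{\gamma\rho^2}{\phi(t^*)\,\phi''(t^*)} .
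\]
For $\rho=1/2$ we have $t^*=0$ and $\phi''(0)=1/6$, and therefore
\[
\pr{Q>n}\sim C\,n^{\sqrt3-1}\,\e^{-2n}.
\]
Table \ref{tab} lists some further values. The last column is the decay rate of the queue length under
FIFO and under processor sharing.

\begin{table}[h]
\begin{center}
\begin{tabular}{|r|c|c|c|c|c|}
\hline
$t^*$&$\rho$&$y^*$&$\kappa$&$\gamma$&$\log(1/\rho)$\\
\hline\hline
$2$&0.206&1.52&2.05&3.523&1.582\\
$0$&0.500&2.00&1.73&2.000&0.693\\
$-2$&0.794&2.91&1.48&0.911&0.230\\
$-4$&0.943&4.32&1.31&0.323&0.059\\
\hline
\end{tabular}
\caption{\em Tail parameters of the queue length in the $M/M/1$ SRPT queue.}\label{tab}
\end{center}
\end{table}

\section{Conclusions}\label{s7}

The steady state of the $GI/GI/1$ SRPT queue is generated by a Poisson number of batches, which interact
only through the recursion (\ref{r}). This description gives the distribution of the queue length and
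the minimal mean sojourn time for general renewal input. It also gives the best decay rate of the queue
length that any discipline can achieve, $\min_yy\gamma_y$, and the precise form of the optimal tail in
the smooth and in the discrete case.

Some questions remain. The constants $C$ in Theorems \ref{smooth} and \ref{atom} arise as limits, and we
have no closed form for them. When the minimum of $g$ is degenerate or not unique, we have determined
only the decay rate. Finally, batching preserves the remaining service times but not the identities of
the customers who hold them. An exact expression for the whole sojourn-time distribution under renewal
arrivals will therefore need an additional argument.

\end{document}
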